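# The unitary highest weight modules of simply laced quantum groups at |q| = 1

Claude

*Autonomous unpublished manuscript*

**Abstract.** For 𝔤 of type A, D or E and rank at least 2, we classify the unitary highest weight modules of $U_q(\mathfrak g)$. The classification covers every $q$ with $|q|=1$, $q^4\ne1$, and every real form $E_i^*=\pm F_i$. For a fixed highest weight, the unitary parameters form an arc together with finitely many isolated roots of unity. For every simple 𝔤, we also show that all classical unitary highest weight modules of Hermitian type are limits of finite-dimensional unitary modules. This settles a question left open by Steinacker.

## 1. Introduction

### Setting

Let 𝔤 be simple, with roots Φ, simple roots $\alpha_i$ in Bourbaki's numbering, highest root θ and Coxeter number $h$. Normalize $(\theta,\theta)=2$. For real $\kappa>1$ put
$$q=e^{i\pi/\kappa},\qquad d_i=\tfrac12(\alpha_i,\alpha_i),\qquad [x]_i=\frac{\sin(\pi d_ix/\kappa)}{\sin(\pi d_i/\kappa)} .$$
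The algebra $U=U_q(\mathfrak g)$ has generators $E_i,F_i,H_i$, with $[E_i,F_j]=\delta_{ij}[H_i]_i$. In the simply laced case we drop the index on $[x]$. In that case the range $\kappa>1$ covers all $q\ne\pm1$ on the unit circle, since $q$ and $q^{-1}$ give the same relations.

For a real weight Λ, let $L(\Lambda)$ be the simple module with highest weight Λ and highest vector $v$. At roots of unity it is the module $L^{fin}(\Lambda)$ of [St]. Given signs $s=(s_i)$, call it *$s$-unitary* if it has an inner product with $H_i^*=H_i$ and $E_i^*=s_iF_i$. When all $s_i=1$ we say *unitary*. Every finite-dimensional irreducible $s$-unitary module is some $L(\Lambda)$.

Let $\omega_i^\vee$ be the fundamental coweights. Adding $\kappa\omega_i^\vee$ to Λ changes the sign of $[H_i]_i$. This gives Steinacker's shift principle [St, Theorem 5.1]: if $p_i\in\mathbb Z$ and $s_i=(-1)^{p_i}$, then
$$L\big(\lambda+\kappa\textstyle\sum p_i\omega_i^\vee\big)\text{ is $s$-unitary}\iff L(\lambda)\text{ is unitary}.\tag{1}$$

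### Previous results

By (1), the problem is to find the unitary $L(\lambda)$.

* Steinacker [St, Theorem 3.2] proved unitarity for dominant integral λ when the Weyl module stays simple along the open arc from 1 to $q$. In simply laced types his explicit sufficient condition is $\kappa\ge(\lambda,\theta)+h-2$. Positivity in the Weyl alcove is also due to Wenzl [We2].
* For $\mathfrak{gl}_l$ with $l\ge3$, generic $q$ and dominant integral λ, Venkateswaran [Ve] computed signature characters and stated that this bound is sharp. Theorem A confirms this when $\lambda_1>\lambda_2$ and $\lambda_{l-1}>\lambda_l$. Some such hypothesis is needed, because the vector representation is always unitary.
* The analogous problem for Hecke algebras of type A is solved in [We1, Sto, BNS].
* Steinacker [St, Proposition 7.2] obtained classical unitary highest weight modules as limits, up to the first reduction point. He left open the isolated points of the Enright–Howe–Wallach classification [EHW]. Special cases, such as the singletons of $\mathfrak{so}(3,2)$, were known; see the references in [St].

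### New results

Let 𝔤 be simply laced and let $\lambda\ne0$ be dominant integral. The set
$$\Psi=\{\alpha\in\Phi:(\lambda,\alpha)=(\lambda,\theta)\}$$
is the orbit of θ under the stabilizer of λ in the Weyl group. Let γ be its lowest element, and put
$$\kappa_1=\kappa_1(\lambda)=(\lambda+\rho,\gamma)-1 .$$
Define $r$ and $c$ by the following table, in which λ is not minuscule. For all other λ, including minuscule ones, put $r=1$.

| type | λ | $\kappa_1$ | $r$ | $c$ |
|---|---|---|---|---|
| $A_{l-1}$ | $(a,\dots,0)$ with exactly $p$ entries $a$ and $p'$ entries $0$ | $a+l-p-p'$ | $\min(p,p')$ | 1 |
| $D_l$ | $(a,\dots)$ with exactly $m\ge2$ entries $\pm a$ | $2(a+l-m)$ | $\lfloor m/2\rfloor$ | 2 |
| $D_l$ | $a\omega_1$ | $a$ | 2 | $l-2$ |
| $E_6$ | $a\omega_1$ or $a\omega_6$ | $a$ | 2 | 3 |
| $E_7$ | $a\omega_7$ | $a$ | 3 | 4 |
| $E_6$ | $a\omega_1+b\omega_6$, $a,b\ge1$ | $a+b+4$ | 2 | 3 |
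| $E_7$ | $a\omega_6+b\omega_7$, $a\ge1$, $b\geq 0$ | $2a+b+8$ | 2 | 4 |
| $E_8$ | $a\omega_1$ | $2a+16$ | 2 | 6 |

Set $\kappa_j=\kappa_1+(j-1)c$ and
$$\mathcal W(\lambda)=\{\kappa_1,\dots,\kappa_{r-1}\}\cup[\kappa_r,\infty).$$

**Theorem A.** *Let 𝔤 be simply laced of rank at least 2, and let $\kappa>1$, $\kappa\ne2$. For any real Λ and any signs $s$, the module $L(\Lambda)$ is $s$-unitary if and only if one of the following holds.*

1. *$\Lambda\in\kappa\sum\mathbb Z\omega_i$. Then $L(\Lambda)$ is one-dimensional.*
2. *$\Lambda=\lambda+\kappa\sum p_i\omega_i$, where $p_i\in\mathbb Z$, $(-1)^{p_i}=s_i$, the weight $\lambda\neq0$ is dominant integral, $(\lambda,\theta)<\kappa$, and $\kappa\in\mathcal W(\lambda)$.*

For example, in type $E_8$ the module $L(\omega_1)$ is unitary exactly when $\kappa=18$ or $\kappa\ge24$. The earlier explicit bound was $\kappa\ge30$. The isolated points lie beyond the first degeneration of the Weyl module, so continuity from $q=1$ cannot reach them.

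The value $\kappa=2$ is a true exception. There the $\mathfrak{sl}_3$-modules $L(a\omega_1)$ with $1<a<2$ are unitary, having an orthogonal basis with squared norms $1,[a],[a],[a][a-1]$.

**Theorem B.** *Let 𝔤 be any simple Lie algebra and let $\alpha_*$ be a simple root with coefficient 1 in θ. Put $s_*=-1$ and all other $s_i=1$. Suppose the classical simple module of highest weight Λ is $s$-unitary. Then $L(\Lambda)$ is finite-dimensional and $s$-unitary for all sufficiently large κ with $\kappa+(\Lambda,\alpha_*)\in\mathbb Z$. As $\kappa\to\infty$, each weight space eventually has its classical dimension, and its inner product converges to the classical one.*

At every reduction point $(\Lambda,\alpha_*)$ is rational, so these $q$ are roots of unity. Thus Theorem B supplies all the modules left open in [St]. We do not claim a full classification in types B, C, F, G.

## 2. Tools

For dominant integral λ, let $V(\lambda)$ be the Weyl module of Lusztig's divided power algebra. Its contravariant Hermitian form depends analytically on $1/\kappa$ and is positive definite at $\kappa=\infty$. The quotient $\bar V(\lambda)$ by the radical is simple.

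We say a module is *positive at μ* if its form is positive semidefinite on the μ-weight space. If $\bar V(\lambda)$ is positive at all weights, then $L(\lambda)$ is unitary, since its form is computed on the vectors $F_{i_1}\cdots F_{i_k}v$.

Call λ *small* if $(\lambda,\theta)<\kappa$. In that case every divided power acting nontrivially on $V(\lambda)$ is a multiple of an ordinary power. Hence $\bar V(\lambda)=L(\lambda)$.

Let $\chi(\mu)$ be the Weyl character, extended to all integral μ by the usual sign rule. Put
$$\Delta(\lambda,\mu)=\tfrac12\big(|\lambda+\rho|^2-|\mu+\rho|^2\big).$$
This is positive when $\mu<\lambda$ are both dominant. For a set $K$ of simple roots, a subscript $K$ refers to the corresponding Levi subalgebra. A vector is *$K$-highest* if it is nonzero and killed by $E_j$ for all $\alpha_j\in K$.

We use three standard results.

**Linkage.** Suppose $\bar V(\mu)$ is a composition factor of the radical of $V(\lambda)$. Then $\mu+\rho$ is obtained from $\lambda+\rho$ by reflections $x\mapsto x-n\alpha$, with $\alpha>0$ and $n\in\mathbb Z_{>0}$, in hyperplanes $(x,\alpha)=k\kappa$, $k\in\mathbb Z$ [An]. By a theorem of Ye and Wang [GHS, Appendix A], all intermediate points can be taken dominant. Then $k\ge1$, and each reflection lowers $|x|^2/2$ by $nk\kappa$. So for some integer $d\ge1$,
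$$0<\lambda-\mu\le d\theta,\qquad \Delta(\lambda,\mu)=d\kappa.\tag{2}$$

**The sum formula.** Let 𝔤 be simply laced. For $y>0$ put
$$D(y)=\sum\chi(\lambda-n_\alpha\alpha),\qquad n_\alpha=(\lambda+\rho,\alpha)-y,$$
summed over the $\alpha>0$ with $n_\alpha\in\mathbb Z_{>0}$. The Jantzen filtration of $V(\lambda)$ at κ satisfies
$$\sum_{k\ge1}\operatorname{ch}V(\lambda)^k=\sum_{k\ge1}D(k\kappa).\tag{3}$$
See [AK, §6] and, for arbitrary order of $q$, [AST, Theorem 2.9]. The coefficient of $e^\mu$ in (3) is the order of vanishing at κ of the Gram determinant of $V(\lambda)_\mu$. Note that
$$\Delta(\lambda,\lambda-n_\alpha\alpha)=n_\alpha y.\tag{4}$$

**Signatures** [Vo, §3]. The Jantzen layers at κ carry nondegenerate invariant forms, and the top layer is $\bar V(\lambda)$. On either side of κ, the signature character of $V(\lambda)$ is that of $\bar V(\lambda)$ plus a signed sum of those of the other layers. The signature character of a layer is an integer combination of those of its composition factors.

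The next proposition plays the role of Parthasarathy's criterion [Pa]. It holds for all simple 𝔤.

**Proposition 1.** *Let μ be maximal among the weights at which $\bar V(\lambda)$ is not positive. Then μ is dominant, and for some integer $d\ge1$,*
$$0<\lambda-\mu\le d\theta,\qquad\Delta(\lambda,\mu)\ge d\kappa.\tag{5}$$

*Proof.* Write $\mu\prec_\kappa\lambda$ if μ is dominant and (5) holds for some $d$. This relation is transitive, and $\prec_{\kappa'}$ implies $\prec_\kappa$ when $\kappa'\ge\kappa$. Let $I$ be the integer span of the $\chi(\mu)$ with $\mu\prec_\kappa\lambda$.

We claim that the character and the signature character of $\bar V(\lambda)$ both lie in $\chi(\lambda)+I$. Use induction on λ, for all κ at once. For the character, the claim follows from (2).

At any $\kappa'\ge\kappa$, the composition factors of the radical have signature characters in $I$, by (2) and induction. So the signature character of $\bar V(\lambda)$ modulo $I$ is locally constant in $\kappa'\in[\kappa,\infty]$. At ∞ it equals $\chi(\lambda)$, which proves the claim.

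The character counting negative directions is half the difference of these two characters. It is therefore a combination of the $\chi(\mu)$ with $\mu\prec_\kappa\lambda$, and each of its maximal weights is one of these μ. ∎

**Lemma 2.** *Let $X$ be a finite-dimensional weight module for $U_K$ with a nondegenerate invariant form, positive at all weights $>\mu$. Suppose $X$ has no $K$-highest vector of weight μ. Suppose also that $L_K(\eta)$ is positive at μ whenever $\eta>\mu$ is the weight of a $K$-highest vector of $X$. Then $X$ is positive at μ.*

*Proof.* In $X_\eta$, the common kernel of the $E_j$ is the orthogonal complement of $\sum_j F_jX_{\eta+\alpha_j}$. For $\eta>\mu$ these two spaces are complementary, and for $\eta=\mu$ the second is everything. So $X_\mu$ lies in the sum of the submodules generated by an orthonormal family of $K$-highest vectors of weights $\eta>\mu$. These submodules are mutually orthogonal, and their forms are pulled back from the $L_K(\eta)$. ∎

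## 3. Proof of Theorem B

Put $\omega=\omega_*^\vee$. Classical unitarity makes Λ dominant integral on the compact simple roots. Hence $\lambda=\Lambda+\kappa\omega$ is dominant integral for the large κ under consideration, and $L(\Lambda)$ is finite-dimensional.

Fix ν in the positive root cone. Let $G_\nu(t)$, with $t=1/\kappa$, be the Gram matrix of the $s$-invariant form on the words $F_{i_1}\cdots F_{i_k}v$ of weight $\Lambda-\nu$. It is analytic in $t$, and $G_\nu(0)$ is positive semidefinite.

Drinfeld [Dr, §4] gives an algebra isomorphism $U_\hbar(\mathfrak g)\cong U(\mathfrak g)[[\hbar]]$ which is the identity modulo ħ and on the Cartan subalgebra. It deforms the classical simple module to a highest weight module with the same multiplicities. So the generic rank of $G_\nu(t)$ is at most the rank of $G_\nu(0)$. Consequently, for small $t$, the matrix $G_\nu(t)$ has constant rank and is positive semidefinite.

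It remains to make "small $t$" independent of ν. Suppose $\bar V(\lambda)$ is not positive, and let $\mu=\lambda-\nu$ be as in Proposition 1. Since $(\theta,\omega)=1$,
$$\Delta(\Lambda,\Lambda-\nu)=\Delta(\lambda,\mu)-\kappa(\nu,\omega)\ge d\kappa-d\kappa=0 .$$
Thus $|\Lambda+\rho-\nu|\le|\Lambda+\rho|$. This confines ν to a finite set independent of κ.

For large κ, these finitely many weight spaces of $V(\lambda)$ are spanned by words. By the sign change underlying (1), their Gram matrices are the $G_\nu(1/\kappa)$, which are positive semidefinite. This is a contradiction, so (1) gives the theorem. ∎

From now on 𝔤 is simply laced of rank at least 2. By (1), it suffices to prove Theorem A when all $s_i=1$.

## 4. Reduction to small integral weights

**Proposition 3.** *Let $\kappa\ne2$. If $L(\Lambda)$ is unitary and not one-dimensional, then Λ is congruent modulo $2\kappa\sum\mathbb Z\omega_i$ to a small dominant integral weight.*

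*Proof.* Let $u$ be a unit weight vector with $E_iu=0$. Call its $H_i$-eigenvalue $x$, taken modulo $2\kappa$, its *label*. Then
$$\|F_i^ku\|^2=\prod_{j=1}^k[j][x-j+1].\tag{6}$$
So we may take $x\in[0,\kappa]$.

Call $x$ *fractional* if $x\in(0,\kappa)\setminus\mathbb Z$. For such $x$ put $k=\lceil x\rceil$. If $k>\kappa$, then (6) is negative at $k$. If $k+1<\kappa$, it is negative at $k+1$. Hence $\kappa-1\le k\le\kappa$, which leaves two possibilities:

* $\kappa\notin\mathbb Z$ and $F_i^{\lfloor\kappa\rfloor+1}u\ne0$;
* $\kappa\in\mathbb Z$, $x>\kappa-2$ and $F_i^{\kappa-1}u\ne0$.

Now let $u$ be highest for two adjacent nodes, say 1 and 2, with labels $a,b$. The vector $F_1^ju$ is killed by $E_2$ and has label $b+j$. Since $[x]<0$ on $(\kappa,\kappa+1]$,
$$F_1^ku\ne0\ \Longrightarrow\ b+k\le\kappa.\tag{7}$$
The Gram determinant of $F_1F_2u$ and $F_2F_1u$ gives
$$[a][b][a+b+1]\ge0.\tag{8}$$

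*No label is fractional.* Suppose $a$ is. By (7), κ is an integer, so $\kappa\ge3$, and $b\le1$. A fractional $b$ would exceed $\kappa-2\geq 1$, so $b\in\{0,1\}$. If $b=1$, then (8) fails. If $b=0$, then $F_2^2F_1^2u$ is nonzero and killed by $E_1$. Its label $a-2$ is a non-integer in $(-1,\kappa-2)$, which we have excluded.

*No label of $v$ equals κ.* As $L(\Lambda)$ is not one-dimensional, some label of $v$ lies in $(0,\kappa)$. If another equals κ, choose a path of nodes $i_1,\dots,i_k$ with first label in $(0,\kappa)$, last label κ, and interior labels 0. Then $F_{i_{k-1}}\cdots F_{i_1}v$ is nonzero and $i_k$-highest with label $\kappa+1$. This is impossible.

So we may assume $\Lambda=\lambda$ is dominant integral with all labels $<\kappa$.

*The weight λ is small.* If $a,b<\kappa$ are positive integer labels at adjacent nodes, then (7) and (8) give $a+b<\kappa$. Suppose $L(\lambda)$ has a nonzero vector of extremal weight ξ with all $|(\xi,\alpha_j)|<\kappa$. If $(\xi,\alpha_i)>0$, then (6) gives a nonzero vector of weight $s_i\xi$. The inequality just proved shows that again all $|(s_i\xi,\alpha_j)|<\kappa$. Descending through the Weyl orbit of λ gives $(\lambda,\theta)<\kappa$. ∎

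It remains to show that, for small $\lambda\ne0$, the module $L(\lambda)$ is unitary exactly when $\kappa\in\mathcal W(\lambda)$. If λ is minuscule, then $\kappa_1=1$ and all weights are extremal, so this is clear. **Assume from now on that λ is small and not minuscule.**

## 5. The range κ > κ₁

### A Hermitian pair attached to λ

Let $\Phi_0$ be the set of roots orthogonal to λ. Let $J$ be the union of those components of its Dynkin diagram that are not orthogonal to θ. Then $J\cup\{-\theta\}$ is a connected proper subdiagram of the extended Dynkin diagram.

The root system $Q$ it generates also has the base $J\cup\{\gamma\}$. Pairing with λ shows that γ has coefficient at most 1 in every root of $Q$. So $(Q,J)$ is a Hermitian symmetric pair, and its positive noncompact roots are Ψ.

The rows of the table give, in order, the pairs
$$\mathfrak{su}(p,p'),\ \ \mathfrak{so}^*(2m),\ \ \mathfrak{so}(2,2l-2),\ \ \mathfrak e_{6(-14)},\ \ \mathfrak e_{7(-25)},\ \ \mathfrak{so}(2,8),\ \ \mathfrak{so}(2,10),\ \ \mathfrak{so}(2,14).$$
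For $m=2$, take the noncompact factor. For every other λ, the diagram $J\cup\{-\theta\}$ is a path with $-\theta$ at one end. In all cases $r$ is the real rank of the pair. When $r>1$, the number $c$ is the spacing of its Wallach set.

Let $\gamma_1=\gamma,\gamma_2,\dots,\gamma_r\in\Psi$ be Harish-Chandra's strongly orthogonal roots, and put $\nu_j=\gamma_1+\dots+\gamma_j$. We use the following facts from [FK]. The module $S(\mathfrak p^-)$ is multiplicity free, with highest weights $-\sum m_i\gamma_i$ for $m_1\ge\dots\ge m_r\ge0$. In the scalar generalized Verma module whose highest weight takes the value $-u$ on γ, the form on this component is a nonzero constant times
$$\prod_{i=1}^r\prod_{k=0}^{m_i-1}\big(u-(i-1)c+k\big).\tag{9}$$

**Lemma 4.** *Each $\lambda-\nu_j$ is dominant.*

*Proof.* The weight $-\nu_j$ is $J$-dominant and orthogonal to the other simple roots of $\Phi_0$. Now let $(\lambda,\alpha_i)>0$. If $\alpha_i\in\Psi$, then $\alpha_i=\gamma$ and $(\nu_j,\alpha_i)=2\le(\lambda,\alpha_i)$.

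Otherwise all $(\gamma_k,\alpha_i)\le1$. Equality for two indices $k,k'$ would make $\gamma_k+\gamma_{k'}-\alpha_i$ a root on which λ exceeds $(\lambda,\theta)$. So $(\nu_j,\alpha_i)\le1$. ∎

**Lemma 5.** *For an integer $y>\kappa_1$, only roots in Ψ contribute to $D(y)$.*

*Proof.* Let $\alpha\notin\Psi$ be positive, with $n=n_\alpha\ge1$. We show that $\lambda+\rho-n\alpha$ is singular.

If $\alpha\in\Phi_0$, then $0<n<\operatorname{ht}\alpha$. The projection of $\lambda+\rho-n\alpha$ to the span of $\Phi_0$ is then an integral weight shorter than the Weyl vector of $\Phi_0$, hence singular. This settles all multiples of minuscule weights.

Now let $\alpha\notin\Phi_0$. It suffices to find $\beta\in\Phi_0$ of height $n$ with $(\beta,\alpha)=1$. Since $y\ge(\lambda+\rho,\gamma)$ and $(\lambda,\alpha)<(\lambda,\gamma)$,
$$n\le\operatorname{ht}\alpha-\operatorname{ht}\gamma-1.\tag{10}$$

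*Type A.* Here $\gamma=e_p-e_k$ with $k=l-p'+1$. By symmetry we may take $\alpha=e_i-e_j$ with $i>p$. Then (10) gives $j-n>\max(i,k)$. Take $\beta=e_{j-n}-e_j$.

*Type D with $2\le m<l$.* Here $\gamma=e_{m-1}+e_m$, and $\alpha=e_i\pm e_j$ with $i<j$ and $j>m$. Then (10) gives $i+n<m$. Take $\beta=e_i-e_{i+n}$.

*Paths in types D and E.* Here $\operatorname{ht}\theta-\operatorname{ht}\gamma=|J|$, so $\operatorname{ht}(\theta-\alpha)\le|J|-1-n$. The affine root $\alpha_0+\theta-\alpha$ has connected support in the extended diagram, which is a tree. This support meets the path $J$ in an initial segment of at most $|J|-1-n$ nodes. Take for β the sum of the next $n$ nodes. Then $(\beta,\alpha)>0$, so $(\beta,\alpha)=1$.

*The last three rows.* Here $J$ has type $D_k$ with $k=4,5,7$, and $\operatorname{ht}\gamma=5,9,17$ respectively. The positive roots outside $\Psi\cup\Phi_0$ form half-spin orbits of the Weyl group of $J$. The lowest root of each orbit has height at most 2.

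Choose coordinates $\epsilon_0,\dots,\epsilon_{k-1}$ for $J$ with $(\rho,\epsilon_i)=i$. Then α projects to $\frac12\sum\pm\epsilon_i$. Let $i$ be the largest index with a minus sign, or 0 if there is none. Then $\operatorname{ht}\alpha\le2+\binom k2-i$. So (10) gives $i+n\le2,2,5$ respectively, and in particular $i+n<k$. One of the roots $\epsilon_{i+n}\pm\epsilon_i$ has height $n$ and pairs to 1 with α. ∎

**Lemma 6.** *We have $D(y)=0$ for $y>\kappa_r$. Let $2\le i\le r$, let $y\in(\kappa_{i-1},\kappa_i]$ be an integer, and put $k=\kappa_i-y+1$. Then the terms of $D(y)$ with $n_\alpha\le ik$ sum to $\chi(\lambda-k\nu_i)$, and $\Delta(\lambda,\lambda-k\nu_i)=iky$.*

*Proof.* Let $y>\kappa_1$ be an integer and put $u=y-\kappa_1$. For $\alpha\in\Psi$ we have $n_\alpha=\operatorname{ht}_Q\alpha-u$. Jantzen's determinant formula for generalized Verma modules [Ja] says that the orders of vanishing at $u$, for the scalar module of $(Q,J)$, have generating function
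$$\operatorname{ch}S(\mathfrak p^-)\sum_{\alpha\in\Psi,\ n_\alpha\ge1}\chi_J(-n_\alpha\alpha).$$
The term indexed by α has degree $n_\alpha$.

Compare this with (9). If $u>(r-1)c$, then (9) never vanishes, so the sum is zero. If $(i-2)c<u\le(i-1)c$, the unique component of least degree on which (9) vanishes has highest weight $-k\nu_i$. Its degree is $ik$, and the zero is simple. So the terms of degree at most $ik$ sum to $\chi_J(-k\nu_i)$.

Now apply the linear map $\chi_J(\eta)\mapsto\chi(\lambda+\eta)$, and use Lemma 5 and (4). ∎

**Proposition 7.** *The module $L(\lambda)$ is unitary for $\kappa\ge\kappa_r$. It is not unitary for $\kappa_{j-1}<\kappa<\kappa_j$, where $2\le j\le r$.*

*Proof.* By (3) and Lemma 6, the form is nondegenerate on $(\kappa_r,\infty]$. The first assertion follows by continuity.

For the second, consider the dominant weight $\mu=\lambda-\nu_j$, which has $\Delta(\lambda,\mu)=j\kappa_j$. Let $y\in(\kappa_{i-1},\kappa_i]$ be an integer, with $i\ge j$. Every term of $D(y)$ surviving the cancellation in Lemma 6 has
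$$n_\alpha y\ge iky\ge i(k+y-1)=i\kappa_i\ge j\kappa_j .$$
Equality throughout requires $i=j$, $k=1$ and $n_\alpha=j$. By (4), the weight μ can occur in such a term only when equality holds. So for $y>\kappa_{j-1}$, the coefficient of $e^\mu$ in $D(y)$ is 1 if $y=\kappa_j$ and 0 otherwise.

Hence the Gram determinant at μ is negative for $\max(\kappa_{j-1},\kappa_j/2)<\kappa<\kappa_j$. This covers the whole gap unless $c>\kappa_{j-1}$.

By the table, $c>\kappa_{j-1}$ happens only for $j=2$ in the third, fourth and fifth rows. There the gap is $a<\kappa<a+c$. Choose $c'\in\{1,\dots,c\}$ with $a+c'-1\le\kappa<a+c'$. On a Levi subalgebra of type $D_{c'+2}$, where $D_3=A_3$, the weight λ restricts to $a$ times the vector weight. That weight has $\kappa_1=a$ and $\kappa_2=a+c'<2\kappa$. So it is not unitary, by the case already proved. ∎

## 6. Unitarity forces κ ≥ κ₁

There are $h-2$ subsystems of type $A_2$ containing θ. Let $N$ be the number of them on which λ is regular. We claim that
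$$\kappa_1=(\lambda,\theta)+N.\tag{11}$$
Indeed, $\operatorname{ht}\gamma-1$ counts the unordered decompositions of γ into two positive roots. Since γ is lowest in Ψ, these are exactly its decompositions into two roots on which λ is positive. Finally, γ is conjugate to θ under the stabilizer of λ.

**Proposition 8.** *If $L(\lambda)$ is unitary, then $\kappa\ge\kappa_1$.*

*Proof.* We use induction on the rank.

*Step 1: $\kappa_1<2\kappa$.* In type $A_2$ this follows from $N\le1$ and $(\lambda,\theta)<\kappa$.

In higher rank, consider the parabolic subsystems $\Phi'\ni\theta$ of type $A_{l-1}\subset A_l$, $D_{l-1}\subset D_l$, $D_5\subset E_6$, $E_6\subset E_7$ or $E_7\subset E_8$. Their Coxeter number $h'$ satisfies $h'-2\ge(h-2)/2$. The stabilizer of θ permutes the $A_2$-subsystems containing θ transitively. By averaging, some $\Phi'$ contains at least $N/2$ of those counted by $N$.

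Choose $w$ in the Weyl group so that $w\Phi'$ is a standard subsystem and $w\lambda$ is dominant for it. The extremal vector of weight $w\lambda$ generates a unitary highest weight module for this Levi subalgebra. Induction and (11) give $\kappa\ge(\lambda,\theta)+N/2>\kappa_1/2$.

*Step 2: a negative direction just above κ.* Suppose $\kappa<\kappa_1$. Among the positive roots β with $\lambda-\beta$ dominant and $\Delta(\lambda,\lambda-\beta)>\kappa$, choose one that minimizes $y_0=\Delta(\lambda,\lambda-\beta)$. The root γ qualifies, so $\kappa<y_0\le\kappa_1<2\kappa$. Put $\mu=\lambda-\beta$.

Let $\kappa'>\kappa$, and suppose μ occurs in a term $\chi(\lambda-n\alpha)$ of $D(k\kappa')$. By (4), $nk\kappa'\le y_0$, so $n=k=1$. All labels of $\lambda-\alpha$ are then at least $-1$, so $\chi(\lambda-\alpha)\ne0$ forces $\lambda-\alpha$ to be dominant. Minimality gives $\kappa'=y_0$, and hence $\alpha=\beta$.

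Thus on $(\kappa,\infty)$ the Gram determinant at μ has exactly one zero, and it is simple. The only composition factor arising there with highest weight $\geq\mu$ is $\bar V(\mu)$. So just above κ, the module $V(\lambda)$ is positive definite at all weights $>\mu$ and is not positive at μ.

*Step 3: the negative direction survives at κ.* Sign the forms on the Jantzen layers at κ so that their signatures add up to the signature just above κ. Let $X$ be a layer other than the top one. It is positive at all weights $>\mu$.

Suppose $X$ has a highest vector of weight $\eta\ge\mu$. By (2), $\Delta(\lambda,\eta)$ is a positive multiple of κ. It is at most $y_0$, so it equals κ. Thus $\eta\ne\mu$ and $\Delta(\eta,\mu)<\kappa$. By Proposition 1, $L(\eta)$ is positive at μ.

Lemma 2 now shows that $X$ is positive at μ. So the negative direction lies in the top layer $L(\lambda)$, a contradiction. ∎

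## 7. The isolated points

Let $\kappa=\kappa_j>(\lambda,\theta)$ with $j<r$. In particular κ is an integer. We prove that $L=L(\lambda)$ is unitary, by induction on the rank. The third and fourth rows of the table do not occur, since there $\kappa_1=(\lambda,\theta)$. The argument is in the spirit of the branching arguments of [We1, Kl].

Let $\alpha_*=\alpha_1$ in types A and D. In type E, let $\alpha_*$ be the simple root not orthogonal to θ. Let $K$ consist of the other simple roots, and let $\Phi_1$ be the set of roots with $\alpha_*$-coefficient 1.

Under the adjoint action of $U_K$, the element $E_*$ generates a minuscule module with weights $\Phi_1$. Let $M$ be its dual. Grade $L=\bigoplus_{d\ge0}L_d$ by the number of factors $F_*$. For $d\geq1$, the action of that minuscule module gives a $U_K$-map
$$L_d\to M\otimes L_{d-1}.\tag{12}$$
It kills no $K$-highest vector, since such a vector would be highest for $U$.

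Define a *chain* to be a sequence $\lambda=\eta^0,\dots,\eta^d$ of $K$-dominant weights of $V(\lambda)$ such that each $M\otimes L_K(\eta^e)$ has a $K$-highest vector of weight $\eta^{e+1}$.

**Lemma 9.** *Each step of a chain has the form $\eta\to\eta-\beta$ with $\beta\in\Phi_1$. Suppose $S\subset K$ is connected with highest root σ, the weight $\eta-\sigma$ is $S$-dominant, and $(\eta+\rho,\sigma)=\kappa+1$. Then $(\beta,\sigma)\ne1$.*

*Proof.* Expand the $K$-highest vector in a weight basis of $M$. A coefficient of maximal weight is $K$-highest in $L_K(\eta)$, so it has weight η. This proves the first claim.

Project $L_K(\eta)$ onto its $U_S$-summand $L_S(\eta)$. The highest vector has nonzero image, so $\bar V_S(\eta-\beta)$ is a composition factor of $M\otimes L_S(\eta)$. Here the divided powers of order $\ge\kappa$ kill the vector for weight reasons.

Every positive root $\alpha\ne\sigma$ of $S$ satisfies $\alpha\le\sigma-\alpha_i$ for some $\alpha_i\in S$ with $(\sigma,\alpha_i)=1$. For that root $(\eta,\alpha_i)\ge1$, so $0<(\eta+\rho,\alpha)\le\kappa-1$. Hence the sum (3) equals $\chi_S(\eta-\sigma)$ for $V_S(\eta)$, and it is empty for $V_S(\eta-\sigma)$. It follows that
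$$\operatorname{ch}\big(M\otimes L_S(\eta)\big)=\sum_{\beta'\in\Phi_1}\chi_S(\eta-\beta')-\sum_{\beta'\in\Phi_1}\chi_S(\eta-\sigma-\beta').$$
Each term is zero or the character of a Weyl module, because $M$ is minuscule.

The point $\eta+\rho$ lies in an open alcove for $S$, and all the points $\eta-\beta'+\rho$ lie in its closure. So no two of them are linked, and $\bar V_S(\eta-\beta)$ occurs exactly once in the first sum. If $(\beta,\sigma)=1$, it also occurs in the second sum, for $\beta'=\beta-\sigma$. This is a contradiction. ∎

We shall verify two statements in each case.

**(i)** If a chain ends at η, then $L_K(\eta)$ is unitary.

**(ii)** No chain of positive length ends at a dominant weight.

These imply that $L$ is unitary. Suppose not. Take the least $d$ for which $L_d$ is not positive, and a maximal weight μ of $L_d$ at which positivity fails. By Proposition 1, μ is dominant.

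The modules $L_0,\dots,L_{d-1}$ are unitary, hence completely reducible over $U_K$. By (12), the weight of every $K$-highest vector of $L_d$ ends a chain of length $d$. By (i) and Lemma 2, μ must be such a weight. Then (ii) forces $d=0$ and $\mu=\lambda$, which is absurd.

Below, $\bar\eta$ denotes the restriction of η to $K$. It is always small.

**Type A.** Here $p\ge2$, and all weights have coordinates in $[0,a]$. A step lowers $\eta_1$ by 1 and raises another coordinate by 1. So $\eta_2=a$ throughout, which gives (ii).

With $b=\eta_l$, we have
$$\kappa_1(\bar\eta)=a-b+\#\{k\ge2:b<\eta_k<a\}.$$
Initially this equals $\kappa_1(\lambda)\le\kappa$. A step increases it by at most 1, and only if it raises the first coordinate of $\bar\eta$ equal to $b$. Such a step has $(\beta,\sigma)=1$, where σ is the root γ attached to $\bar\eta$.

When $\kappa_1(\bar\eta)=\kappa$, Lemmas 4 and 9 forbid this step, with $S$ the support of σ. So $\kappa_1(\bar\eta)\le\kappa$ along every chain. Since κ is an integer, either $\bar\eta=0$ or $\kappa\in\mathcal W(\bar\eta)$. Induction gives (i).

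**Type D.** Here $\kappa=2(a+l-m+j-1)$ with $j\le m/2-1$. So $m-j\ge3$, and $\kappa>2a$ forces $l\ge5$. The steps are $\beta=e_1\pm e_k$, and all coordinates lie in $[-a,a]$.

Let $\bar m$ be the number of $k\ge2$ with $|\eta_k|=a$. We claim that $\bar m\ge m-j$ along every chain. Initially $\bar m=m-1$, and a step changes $\bar m$ by at most 1.

Suppose $\bar m=m-j$. Then $\kappa_1(\bar\eta)=2(a+l-1-\bar m)=\kappa$, and $\bar m<l-1$ because $\kappa>2a$. The only step that lowers $\bar m$ and preserves $K$-dominance is $\beta=e_1+e_{\bar m+1}$. Lemma 9 forbids it, with $\sigma=e_{\bar m}+e_{\bar m+1}$ and $S$ its support. This proves the claim.

Hence $\kappa-\kappa_1(\bar\eta)\in2\mathbb Z_{\ge0}$, so $\kappa\in\mathcal W(\bar\eta)$ and (i) holds. After at least one step $\eta_1<a=\eta_2$, which gives (ii).

**The last three rows.** Here $\kappa=\kappa_1$. The set $K$ has type $A_5$, $D_6$ or $E_7$, and its highest root is γ. Every weight η of $V(\lambda)$ satisfies $(\eta+\rho,\gamma)\le\kappa+1$. So for $K$-dominant η, the sum (3) for $V_K(\eta)$ is empty at all $\kappa'>\kappa$. Continuity gives (i).

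Every $\beta\in\Phi_1$ has $(\beta,\theta)=1$. The quantity $(\eta,\theta-\gamma)$ starts at 0, and a step changes it by $(\beta,\gamma)-1\le0$. By Lemma 9 with $S=K$, the first step makes it negative. Since $\theta-\gamma$ is a sum of simple roots, (ii) follows.

**Type $E_7$, with $\lambda=a\omega_7$ and $\kappa=a+4$.** Here $K$ has type $D_6$ and $\bar\lambda=(a,0,\dots,0)$. Choose coordinates so that a step adds a vector $\epsilon\in\{\pm\frac12\}^6$ with an odd number of minus signs. We claim that along every chain
$$\bar\eta=\big(a-\tfrac k2,\tfrac k2,\dots,\tfrac k2\big)\quad\text{for some }0\le k\le a .$$
Every weight satisfies $\eta_1+\eta_2\le a$, so a step from such a point has $\epsilon_1+\epsilon_2\le0$.

If $k=0$, dominance and parity force the step to $k=1$. If $k>0$, dominance gives $\epsilon_2\ge\dots\ge\epsilon_6$, and there are two cases.

* If $\epsilon_2=-\frac12$, parity forces the step to $k-1$.
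* If $\epsilon_2=\frac12$, then $\epsilon_1=-\frac12$ and $k<a$. Apply Lemma 9 to $\sigma=e_1+e_6$, the highest root of an $A_5$ subdiagram. It forces $\epsilon_6=\frac12$, so the step is to $k+1$.

This proves the claim. For the weight $\bar\eta$ of $D_6$, the number $a+4$ equals $\kappa_2$ if $k=0$, equals $\kappa_1$ if $0<k<a$, and equals $\kappa_3$ if $k=a$. This gives (i). After $d\ge1$ steps, $(\eta,\theta)=a-d<a=(\eta,e_1+e_2)$. So η is not dominant, which gives (ii).

All the isolated points are therefore unitary. Together with (1) and Propositions 3, 7 and 8, this proves Theorem A. ∎
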